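\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defi}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\eps}{\epsilon}
\newcommand{\br}[1]{\langle #1\rangle}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\supp}{supp}

\title[Elliptic systems with non-polynomial nonlinearities]{Inverse problems for general elliptic systems with non-polynomial power type nonlinearities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that a homogeneous nonlinearity which is not a polynomial gives uniqueness in elliptic inverse problems whose linear versions are false. Consider $Pu+a(x,u)=f$ on a closed manifold, where $P$ is an invertible elliptic system of any order and with any principal symbol. Sources in one open set and measurements in another determine the manifold, the bundles and $P$ up to isomorphism, and also $a$ if its degree is not an integer. This holds whenever $P$ and its transpose have the unique continuation property, and for an open dense set of operators. It fails for linear equations and for the nonlinearity $u^m$. We also prove that nonlinear scattering data at one energy determine, up to gauge, a manifold with a Euclidean end, its metric and a potential, when the perturbations are merely rapidly decreasing.
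\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This article is about the recovery of an elliptic operator from measurements for a nonlinear equation. The model question is Calder\'on's problem \cite{Cal80}, solved for smooth scalar conductivities in dimensions $n\geq3$ in \cite{SU87}.

Following work on wave equations \cite{KLU18}, Lassas, Liimatainen, Lin and Salo \cite{LLLS21} and Feizmohammadi and Oksanen \cite{FO20} found that a nonlinearity can make such problems easier. Using higher order linearizations of $\Delta_gu+qu^m=0$, they recovered $q$ in geometries where the linear problem was open. Non-integer powers were treated in the same geometries in \cite{LLST22}. The linear theory has since caught up. The smooth anisotropic Calder\'on problem was solved in \cite{Ope26}, and lower order terms and the density of products of solutions were treated in \cite{CFKU26}.

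These recent results concern operators on compact manifolds whose principal symbol is a Riemannian metric. Outside this setting linear uniqueness can fail, and one may ask whether a nonlinearity can solve problems that are \emph{false} for linear equations. We give a positive answer for two models. The first is a general elliptic system, with no structure imposed on its symbol. The second is scattering at a fixed energy by a medium that is not compactly supported.

We now describe the first model. All manifolds are smooth, connected, without boundary and of dimension $n\geq2$. Vector bundles are real, and complex ones are regarded as real bundles. We fix auxiliary fibre metrics and a smooth positive density $\mu$. Let $M$ be compact, and let
\[
P:C^\infty(M,E)\to C^\infty(M,E')
\]
be an invertible elliptic differential operator of order $\ell\geq1$ with smooth coefficients. Its formal transpose is denoted by $P^t$. A \emph{power type nonlinearity of degree $r>1$} is a fibre preserving map $a:E\to E'$, smooth off the zero section, such that
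\[
a(x,tu)=t^ra(x,u),\qquad t\geq0.
\]
It is \emph{non-polynomial} if the points $x$ at which $a(x,\cdot)$ is not a polynomial are dense. The main example is $q(x)|u|^{r-1}u$, where $r$ is not an odd integer and $q\neq0$ on a dense set. The equation
\begin{equation}\label{main}
Pu+a(x,u)=f\quad\text{in }M
\end{equation}
has a unique small solution $u_f$ when $f$ is small. Given nonempty open sets $W,W'\subset M$, which may be disjoint, the data are encoded by the source-to-solution map
\[
S:f\mapsto u_f|_{W'},\qquad f\in C_c^\infty(W,E'),\quad \|f\|_{L^\infty}\text{ small}.
\]

We need a nondegeneracy condition on finitely many derivatives of the linear solutions. Operators satisfying it are called \emph{admissible} (Definition \ref{def_ample}). Recall that an operator has the unique continuation property if a solution in a connected open set is zero as soon as it vanishes in a nonempty open subset.

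\begin{prop}\label{prop_generic}
Fix $M,E,E',\ell,W$ and $W'$. If $P$ and $P^t$ have the unique continuation property, then $P$ is admissible. The admissible operators form an open and dense subset of the invertible elliptic operators of order $\ell$, in the $C^\infty$ topology of the coefficients.
\end{prop}

Thus invertible operators of Laplace or Dirac type, those with analytic coefficients, and all their small smooth perturbations are admissible. So is a generic system, even if it has multiple characteristics.

\begin{thm}[Recovery of a general elliptic system]\label{thm_system}
For $j=1,2$, let $P_j$ be an admissible operator on a closed manifold $M_j$, and let $a_j$ be a non-polynomial power type nonlinearity of degree $r>1$. Suppose that $W\cup W'$ is a common open subset of $M_1$ and $M_2$ over which the bundles are identified, and that $S_1f=S_2f$ for all small $f$. Then:
\begin{itemize}
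\item[(1)] There are a diffeomorphism $F:M_1\to M_2$ and smooth bundle isomorphisms $C(x):E_{2,F(x)}\to E_{1,x}$ and $B(x):E'_{2,F(x)}\to E'_{1,x}$ such that
\begin{equation}\label{gauge}
P_1(C\,u\circ F)=B\,(P_2u)\circ F,\qquad u\in C^\infty(M_2,E_2).
\end{equation}
Moreover $F=\Id$ on $W\cup W'$, $B=\Id$ on $W$ and $C=\Id$ on $W'$.
\item[(2)] The difference $a_1(x,C(x)u)-B(x)a_2(F(x),u)$ is a polynomial in $u$. Hence it is zero if $r$ is not an integer, or if $r$ is even and the $a_j$ are odd in $u$.
\end{itemize}
\end{thm}

Conversely, if (1) holds and the difference in (2) is zero, then $S_1=S_2$ for small sources. For non-integer $r$ the theorem therefore identifies the gauge exactly. It has no counterpart for linear equations, or for the nonlinearities of \cite{LLLS21}.

\begin{thm}[Nonuniqueness for polynomials]\label{thm_poly}
Let $M$ be the flat torus and suppose that $W\cup W'$ is not dense. Let $a=0$, or let $a(x,u)=u^m$ with $u\in\C$ and an integer $m\geq2$. There are two admissible second order scalar operators with complex coefficients which have the same source-to-solution map but do not satisfy \eqref{gauge} for any $F,C,B$.
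\end{thm}

Here is the idea behind Theorem \ref{thm_system}. The first nonlinear term in the expansion of $S$ gives the function
\[
I(t)=\int_M\br{w,\,a(x,t_1v_1+\dots+t_dv_d)}\,d\mu,\qquad t\in\R^d,
\]
where the $v_i$ solve the linear equation and $w$ solves the transposed one. Instead of differentiating $I$, we take its Fourier transform in $t$. For a polynomial this is supported at the origin. Otherwise it is, away from the origin, a measure carried by the image of the map
\[
E^*\ni(x,\theta)\mapsto(\br{\theta,v_1(x)},\dots,\br{\theta,v_d(x)}).
\]
So the data display the unknown bundle as a cone in a known vector space. Ellipticity implies that the fibres are the maximal linear subspaces of this cone, and this recovers the points of $M$. No Carleman estimates or special solutions are used.

Two earlier ideas enter here. Embedding a manifold by its solutions is the Poisson embedding of \cite{LLS20}. The fact that $|t|^p$ determines joint distributions, unless $p$ is an even integer, is the equimeasurability theorem of Plotkin and Rudin \cite{Plo74,Rud76}; see \cite{Kol05} for the Fourier analytic approach. Lemma \ref{lem_fourier} is a version of that theorem for signed weights and vector bundles.

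We turn to the second model. Let $(M,g)$ be a complete manifold which outside a compact set is identified with the exterior of a ball in $\R^n$. Assume that $g_{ab}-\delta_{ab}$ and a real potential $V\in C^\infty(M)$ are rapidly decreasing with all their derivatives. For a fixed $k>0$ consider
\begin{equation}\label{helm}
(\Delta_g+k^2-V)u+q|u|^{r-1}u=0\quad\text{in }M,
\end{equation}
where $q\in C^\infty(M,\C)$ satisfies
\begin{equation}\label{decay}
|q|\leq C\br{x}^{-b},\qquad b+r(n-1)/2>n.
\end{equation}
Constant $q$ is allowed when $r>2n/(n-1)$. For small $h\in C^\infty(S^{n-1})$ we construct in Section \ref{sec_scat} a small solution with
\begin{equation}\label{asymp}
u(x)=\int_{S^{n-1}}e^{ik\omega\cdot x}h(\omega)\,d\omega+\frac{e^{ik|x|}}{|x|^{(n-1)/2}}\big(\mathcal A(h)(x/|x|)+o(1)\big).
\end{equation}
We call $\mathcal A$ the nonlinear scattering amplitude. See \cite{Gut04,GHSZ20} for more on the direct problem.

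For the linear equation, the amplitude at one energy determines exponentially decreasing potentials in $\R^3$ \cite{Nov94}, and it gives information on the asymptotics of a metric \cite{JS99}. It does not determine rapidly decreasing potentials: there are nonzero real Schwartz potentials in $\R^2$ whose amplitude vanishes \cite{GN95}. Inverse scattering for nonlinear Helmholtz equations on a Euclidean background is studied, for example, in \cite{Jal04,ELLPT26}. In the next theorem the manifold, the metric and the potential are all unknown.

\begin{thm}[Scattering at a fixed energy]\label{thm_scat}
Suppose that $r>1$ is not an odd integer. Let $(M_j,g_j,V_j,q_j)$, $j=1,2$, be as above, with $q_j\neq0$ on a dense set. If $\mathcal A_1(h)=\mathcal A_2(h)$ for all small $h$, then there are a diffeomorphism $F:M_1\to M_2$ and a smooth function $\sigma>0$ such that, with $c=\sigma^{(n-2)/4}$,
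\begin{equation}\label{scatgauge}
\begin{gathered}
F^*g_2=\sigma g_1,\qquad c^{r-1}q_1=\sigma\,q_2\circ F,\\
(\Delta_{g_1}+k^2-V_1)c=c\,\sigma\,(k^2-V_2\circ F),
\end{gathered}
\end{equation}
and $F(x)-x\to0$, $c(x)\to1$ as $|x|\to\infty$. In particular:
\begin{itemize}
\item[(1)] If both manifolds are Euclidean $\R^n$, then $V_1=V_2$ and $q_1=q_2$.
\item[(2)] If $V_1=V_2=0$, then $F$ is an isometry and $q_1=q_2\circ F$.
\end{itemize}
\end{thm}

The relations \eqref{scatgauge} say that $u\mapsto c\,u\circ F$ takes solutions of the second equation to solutions of the first.

Two questions are left open. We do not know whether admissibility can be removed from Theorem \ref{thm_system}. Also, the method says nothing about $|u|^{r-1}u$ for odd integers $r$, which include the Kerr nonlinearity.

The article is organized as follows. Section \ref{sec_prelim} treats well-posedness and admissibility, and contains the proof of Proposition \ref{prop_generic}. Theorems \ref{thm_system}, \ref{thm_poly} and \ref{thm_scat} are proved in Sections \ref{sec_system}, \ref{sec_poly} and \ref{sec_scat}.

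\section{Preliminaries}\label{sec_prelim}

We begin with the direct problem on a closed manifold. Write $G=P^{-1}$.

\begin{prop}[Well-posedness]\label{prop_wp}
There is $\delta>0$ such that, for all sufficiently small $f$, equation \eqref{main} has a unique continuous distributional solution with $\|u_f\|_{L^\infty}\leq\delta$. For fixed $f$ and $v_f=Gf$ one has, uniformly on $M$ as $\eps\to0^+$,
\begin{equation}\label{expansion}
u_{\eps f}=\eps v_f-\eps^rG\big(a(\cdot,v_f)\big)+O(\eps^{2r-1}).
\end{equation}
\end{prop}

\begin{proof}
The operator $G$ is pseudodifferential of negative order, so it is bounded on continuous sections. By homogeneity,
\begin{equation}\label{lip}
|a(x,u)-a(x,u')|\leq C(|u|+|u'|)^{r-1}|u-u'|.
\end{equation}
Hence $u\mapsto Gf-Ga(\cdot,u)$ is a contraction of a small ball, and its fixed point satisfies $\|u_f\|_{L^\infty}\leq2\|Gf\|_{L^\infty}$. Thus $u_{\eps f}=\eps v_f+O(\eps^r)$. Inserting this in the fixed point equation and using \eqref{lip} gives \eqref{expansion}.
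\end{proof}

In the following definition of ampleness, and in Lemmas \ref{lem_symbol} and \ref{lem_lines}, $M$ need not be compact. Distributions are functionals on smooth sections. A nonzero distribution supported at $x$ has the form $v\mapsto\sum_{|\alpha|\leq s}\br{\theta_\alpha,\partial^\alpha v(x)}$, where $s$ is its order. Its \emph{symbol} is the nonzero polynomial $\sum_{|\alpha|=s}\xi^\alpha\theta_\alpha$.

\begin{defi}\label{def_ample}
A linear space $\cH\subset C^\infty(M,E)$ is \emph{ample} for an elliptic operator $P$ of order $\ell$ if:
\begin{itemize}
\item[(A1)] For all $x\neq y$, the map $\cH\ni v\mapsto(v(x),v(y))\in E_x\oplus E_y$ is onto.
\item[(A2)] Every distribution of order at most $\ell+1$ which is supported at a point and annihilates $\cH$ equals $P^tw$, with $w$ supported at that point.
\end{itemize}
An invertible elliptic operator on a closed manifold is \emph{admissible} if $P^{-1}C_c^\infty(W)$ is ample for $P$ and $(P^t)^{-1}C_c^\infty(W')$ is ample for $P^t$.
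\end{defi}

\begin{lem}\label{lem_symbol}
If $w\neq0$ is supported at $x$ and has order $s$, then $P^tw$ has order exactly $s+\ell$. Its symbol is not of the form $\br{\xi,X}^j\theta$ with $X\in T_xM$ and $\theta\in E_x^*$.
\end{lem}

\begin{proof}
Let $w(\xi)$ be the symbol of $w$, and let $p(\xi)$ be the principal part of $P$ at $x$ with $\partial$ replaced by $\xi$. The matrix $p(\xi)$ is invertible for real $\xi\neq0$. So $p(\xi)^tw(\xi)$ is nonzero, and it is the symbol of $P^tw$.

Suppose that it equals $\xi_1^{s+\ell}\theta$ in some linear coordinates. Write $w(\xi)=\xi_1^iw'(\xi)$, where $i\leq s$ and $w'$ is not divisible by $\xi_1$. Then $p^tw'=0$ on $\{\xi_1=0\}$. Since $n\geq2$, ellipticity gives $w'=0$ on this hyperplane, a contradiction.
\end{proof}

Let $\dot E^*$ be $E^*$ without its zero section. A section $v$ defines a function $\br{z,v}=\br{\theta,v(x)}$ of $z=(x,\theta)\in\dot E^*$.

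\begin{lem}\label{lem_lines}
Let $\cH$ be ample.
\begin{itemize}
\item[(a)] In a local trivialization, $\cH\ni v\mapsto(v(x),\partial_Xv(x))$ is onto for each nonzero $X\in T_xM$.
\item[(b)] A continuous map $\gamma$ from an interval or a manifold into $\dot E^*$ is smooth if $\br{\gamma,v}$ is smooth for all $v\in\cH$.
\item[(c)] A continuous curve $\gamma$ in $\dot E^*$ stays in one fibre if $\br{\gamma(t),v}$ is affine in $t$ for all $v\in\cH$.
\end{itemize}
\end{lem}

\begin{proof}
By (A2) and Lemma \ref{lem_symbol}, $\cH$ is not annihilated by any distribution at $x$ with a nonzero symbol $\br{\xi,X}^j\theta$, $j\leq2$. The cases $j=0,1$ give (a).

By (a), no nonzero tangent vector of $\dot E^*$ annihilates all the functions $z\mapsto\br{z,v}$. So near each point some of them form a coordinate system, which gives (b).

In (c) the curve $\gamma(t)=(x(t),\theta(t))$ is smooth by (b). The distribution $v\mapsto\partial_t^2\br{\gamma(t),v}$ annihilates $\cH$. If $\dot x(t)\neq0$, its symbol is $\br{\xi,\dot x(t)}^2\theta(t)$, which is impossible.
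\end{proof}

\begin{proof}[Proof of Proposition \ref{prop_generic}]
It is enough to consider $\cH=P^{-1}C_c^\infty(W)$, since the transpose is treated in the same way.

\medskip\noindent{\it Step 1. Unique continuation implies ampleness.}
Let $\psi$ be supported in a finite set $Y$ and annihilate $\cH$. Then $w=(P^t)^{-1}\psi$ vanishes in $W$, and $P^tw=0$ in the connected set $M\setminus Y$. Hence $w$ is supported in $Y$, which proves (A2). If $\psi$ has order zero, Lemma \ref{lem_symbol} forces $w=0$. This proves (A1).

\medskip\noindent{\it Step 2. Density.}
The manifold and the bundles have real analytic structures, and operators with analytic coefficients are dense \cite{Gra58}. Ellipticity and invertibility are open conditions. Solutions of analytic elliptic systems are analytic, so Step 1 applies.

\medskip\noindent{\it Step 3. Openness.}
For every invertible $P$ the space $\cH$ contains $C_c^\infty(W,E)$. Thus it suffices to check (A2) and (A1) at points of the compact set $K=M\setminus W$.

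Let $x\in K$ and let $N$ be the rank of $E$. All distributions $P^tw$, with $w$ supported at $x$ and of order at most one, annihilate $\cH$. By Lemma \ref{lem_symbol} they form a space of dimension $N(n+1)$. So (A2) says that the $(\ell+1)$-jets of $\cH$ at $x$ have the least possible codimension $N(n+1)$. This is a maximal rank condition. If $\cH$ is ample, compactness gives a finite dimensional space of sources whose solutions satisfy it at every $x\in K$.

These solutions also satisfy Lemma \ref{lem_lines}(a), uniformly for $x\in K$ and unit vectors $X$. By Taylor's formula they satisfy (A1) for $x,y\in K$ at distance less than some $\rho>0$. This persists, with the same $\rho$, under $C^2$ small changes of the sections. Adding finitely many sources, we obtain (A1) on the compact set of pairs at distance at least $\rho$. All these rank conditions persist under small changes of $P$, because $P^{-1}f\in C^\infty$ depends continuously on $P$.
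\end{proof}

\section{Proof of Theorem \ref{thm_system}}\label{sec_system}

Both uniqueness theorems follow from one proposition. For $j=1,2$, let $P_j$ be an elliptic operator on sections of $E_j\to M_j$, where $M_j$ need not be compact. Let $\cX$ be a real vector space, and let
\[
\cX\ni h\mapsto v_h^j\in C^\infty(M_j,E_j)
\]
be a linear map whose range is ample for $P_j$. We say that $z_1\in\dot E_1^*$ and $z_2\in\dot E_2^*$ are \emph{matched} if
\[
\br{z_1,v_h^1}=\br{z_2,v_h^2}\quad\text{for all }h\in\cX.
\]

Consider functions $A_j:E_j\to\R$ that are smooth off the zero section and positively homogeneous of degree $r$. Write $\|A_j(x,\cdot)\|_s$ for the $C^s$ norm on the unit sphere of $E_{j,x}$. We call $(A_1,A_2)$ a \emph{balanced pair} if $\|A_j(x,\cdot)\|_s|v_h^j(x)|^r$ is integrable for all $s$ and $h$, and
\begin{equation}\label{balanced}
\int_{M_1}A_1(x,v_h^1)\,d\mu_1=\int_{M_2}A_2(x,v_h^2)\,d\mu_2,\qquad h\in\cX.
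\end{equation}

\begin{prop}\label{prop_main}
Assume the following.
\begin{itemize}
\item[(i)] For $j=1,2$ and each $x$ in a dense subset of $M_j$, there is a balanced pair for which $A_j(x,\cdot)$ is not a polynomial.
\item[(ii)] If, in a sequence of matched pairs, the base points on one manifold stay in a compact set, then so do those on the other.
\end{itemize}
Then there are a diffeomorphism $F:M_1\to M_2$ and a smooth bundle isomorphism $C(x):E_{2,F(x)}\to E_{1,x}$ such that $v_h^1=C\,v_h^2\circ F$ for all $h\in\cX$.
\end{prop}

The analytic input is the next lemma. Let $\hat A(x,\theta)$ be the fibrewise Fourier transform, normalized by $A(x,u)=\int e^{i\br{\theta,u}}\hat A(x,\theta)\,d\theta$ in the sense of distributions. By the theory of homogeneous distributions \cite[Theorems 7.1.16 and 7.1.18]{Hor}, $\hat A$ is a continuous function on $\dot E^*$. Moreover, if $N$ is the rank, then for some $s$
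\begin{equation}\label{hatbound}
|\hat A(x,\theta)|\leq C\|A(x,\cdot)\|_s\,|\theta|^{-N-r}.
\end{equation}
It vanishes on $E_x^*\setminus0$ exactly when $A(x,\cdot)$ is a polynomial.

\begin{lem}\label{lem_fourier}
Let $(A_1,A_2)$ be a balanced pair. Let $Z_1\subset\dot E_1^*$ be compact, and let $Z_2$ be the set of points matched with points of $Z_1$. Then
\[
\int_{Z_1}\hat A_1\,d\theta\,d\mu_1=\int_{Z_2}\hat A_2\,d\theta\,d\mu_2.
\]
In particular, if $(A_1,0)$ is balanced, then $A_1(x,\cdot)$ is a polynomial for every $x$.
\end{lem}

We first deduce the theorem from these two statements.

\begin{proof}[Proof of Theorem \ref{thm_system}]
The proof has three steps.

\medskip\noindent{\it Step 1. Recovering the manifold and the linear solutions.}
Take $\cX=C_c^\infty(W,E')$ and $v_f^j=G_jf$. Since $1<r<2r-1$, the expansion \eqref{expansion} gives
\begin{equation}\label{twoterms}
v_f^1=v_f^2,\qquad G_1a_1(\cdot,v_f^1)=G_2a_2(\cdot,v_f^2)\qquad\text{in }W'.
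\end{equation}
For $\eta\in C_c^\infty(W',E'^*)$ put $w_\eta^j=(P_j^t)^{-1}\eta$. Pairing the second identity with $\eta$ shows that the functions
\[
A_j(x,u)=\br{w_\eta^j(x),a_j(x,u)}
\]
form a balanced pair. By admissibility the values $w_\eta^j(x)$ fill the dual of $E'_{j,x}$, so (i) holds. Condition (ii) is trivial on compact manifolds. Proposition \ref{prop_main} gives $F$ and $C$ such that
\[
v_f^1=Tv_f^2,\qquad\text{where }Tu:=C\,u\circ F.
\]
By the first identity in \eqref{twoterms} and (A1), $F=\Id$ and $C=\Id$ on $W'$.

\medskip\noindent{\it Step 2. Recovering the operator.}
If $\varphi\in C_c^\infty(W,E)$ and $f=P_2\varphi$, then $v_f^2=\varphi$, and so
\begin{equation}\label{onW}
P_1T\varphi=P_2\varphi.
\end{equation}
Suppose that $F^{-1}(x)\neq x$ for some $x\in W$. For $\varphi\neq0$ supported close to $x$, the two sides of \eqref{onW} have disjoint supports. Then $P_2\varphi=0$, contrary to invertibility. Hence $F=\Id$ on $W$, and \eqref{gauge} holds there with $B=\Id$. In particular $P_1$ and $P_2$ have the same order $\ell$.

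Now let $x\in M_1\setminus W$, and let $\zeta$ be in the dual of $E'_{1,x}$. The distribution $u\mapsto\br{\zeta,(P_1Tu)(x)}$ is supported at $F(x)$ and has order at most $\ell$. It annihilates every $v_f^2$, since $P_1Tv_f^2=f$. By (A2) and Lemma \ref{lem_symbol} it equals $P_2^tw$, with $w$ supported at $F(x)$ and of order zero. This gives \eqref{gauge} at $x$ for some linear map $B(x)$. Comparing principal symbols shows that $B$ is smooth and invertible on $M_1$.

\medskip\noindent{\it Step 3. Recovering the nonlinearity.}
Set $\tilde a(x,u)=B(x)a_2(F(x),C(x)^{-1}u)$. By \eqref{gauge},
\[
TG_2a_2(\cdot,v_f^2)=G_1\tilde a(\cdot,v_f^1).
\]
Since $T$ is the identity on $W'$, \eqref{twoterms} yields
\[
\int_{M_1}\br{w_\eta^1,(a_1-\tilde a)(x,v_f^1)}\,d\mu_1=0
\]
for all $f$ and $\eta$. By Lemma \ref{lem_fourier}, each function $\br{w_\eta^1(x),(a_1-\tilde a)(x,\cdot)}$ is a polynomial. Hence so is $(a_1-\tilde a)(x,\cdot)$. A nonzero polynomial that is homogeneous of degree $r$ exists only for integer $r$, and it is even if $r$ is even. This proves (2).
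\end{proof}

\begin{proof}[Proof of Proposition \ref{prop_main}]
Let $D_j\subset\dot E_j^*$ be the set of points that have a match. By (A1) the match is unique, so matching defines a bijection $\Theta:D_1\to D_2$.

\medskip\noindent{\it Step 1. The sets $D_j$ are closed and $\Theta$ is a homeomorphism.}
Let $z_i\in D_1$ converge to $z\in\dot E_1^*$, and write $\Theta z_i=(y_i,\theta_i)$. By (ii), every subsequence has a further subsequence along which $y_i$ converges to some $y$. Choose sections $v_h^2$ forming a frame near $y$. Their pairings with $\Theta z_i$ converge, so $\theta_i$ converges to some $\theta$. We get
\[
\br{z,v_h^1}=\br{\theta,v_h^2(y)},\qquad h\in\cX.
\]
The left side is not identically zero, so $\theta\neq0$. Thus $z\in D_1$ and $\Theta z=(y,\theta)$. The limit does not depend on the subsequence, so $\Theta$ is continuous. The same argument applies to $D_2$ and $\Theta^{-1}$.

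\medskip\noindent{\it Step 2. Fibres are mapped to fibres.}
Suppose that $D_1$ contains a nonempty open convex subset $O$ of a fibre $E_{1,x}^*$. Along each segment in $O$, the functions $\br{\Theta z,v_h^2}=\br{z,v_h^1}$ are affine. By Lemma \ref{lem_lines}(c), $\Theta(O)$ lies in a single fibre $E_{2,y}^*$. Since $O$ spans $E_{1,x}^*$, taking linear combinations shows that $E_{1,x}^*\setminus0\subset D_1$. On this set $\Theta$ is the restriction of an injective linear map into $E_{2,y}^*$.

\medskip\noindent{\it Step 3. Every point has a match.}
For any balanced pair, Lemma \ref{lem_fourier} shows that $\hat A_1$ integrates to zero over each compact subset of the open set $\dot E_1^*\setminus D_1$. Hence $\{\hat A_1\neq0\}\subset D_1$. By (i), the hypothesis of Step 2 holds for a dense set of points $x$. Thus $D_1$ is dense, and Step 1 gives $D_1=\dot E_1^*$. Likewise $D_2=\dot E_2^*$.

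\medskip\noindent{\it Step 4. Conclusion.}
Step 2 now applies to every fibre, both for $\Theta$ and for $\Theta^{-1}$. So $\Theta$ is a fibrewise linear isomorphism covering a bijection $F:M_1\to M_2$. By Lemma \ref{lem_lines}(b), $\Theta$ and $\Theta^{-1}$ are smooth. Evaluating them on local frames shows that $F$ is a diffeomorphism and that $\Theta$ is a smooth bundle isomorphism. We take $C$ to be its fibrewise transpose.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem_fourier}]
Let $\psi$ be a Schwartz function on $\R^d$ such that $\varphi(\xi)=\int e^{it\cdot\xi}\psi(t)\,dt$ belongs to $C_c^\infty(\R^d\setminus0)$. We claim that, for any linear map $L:\R^d\to E_{j,x}$,
\begin{equation}\label{parseval}
\int_{\R^d}A_j(x,Lt)\psi(t)\,dt=\int_{E_{j,x}^*\setminus0}\varphi(L^t\theta)\hat A_j(x,\theta)\,d\theta.
\end{equation}
Indeed, take a cutoff $\chi(\theta)$, equal to one near $0$, such that $\varphi\circ L^t=0$ near $\supp\chi$. The compactly supported distribution $\chi\hat A_j$ contributes $\br{\chi\hat A_j,\varphi\circ L^t}=0$ to the left side. The function $(1-\chi)\hat A_j$ is integrable by \eqref{hatbound}, and Fubini's theorem gives the claim.

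By separability, choose $h_1,h_2,\ldots\in\cX$ so that the pairs $(v_{h_i}^1,v_{h_i}^2)$ are dense among all pairs $(v_h^1,v_h^2)$ for locally uniform convergence. Define
\[
\iota_j^d:\dot E_j^*\to\R^d,\qquad \iota_j^d(z)=\big(\br{z,v_{h_i}^j}\big)_{i\leq d},
\]
and write $\nu_j=\hat A_j\,d\theta\,d\mu_j$. By \eqref{hatbound}, for $\delta>0$,
\begin{equation}\label{finite}
|\nu_j|\big(\{|\iota_j^d|\geq\delta\}\big)\leq C_d\,\delta^{-r}\sum_{i\leq d}\int_{M_j}\|A_j(x,\cdot)\|_s|v_{h_i}^j|^r\,d\mu_j<\infty.
\end{equation}
Take $h=\sum_{i\leq d}t_ih_i$ in \eqref{balanced}, integrate against $\psi(t)$ and use \eqref{parseval}. This gives
\[
\int\varphi\circ\iota_1^d\,d\nu_1=\int\varphi\circ\iota_2^d\,d\nu_2.
\]
So the push-forwards of $\nu_1$ and $\nu_2$ agree as Radon measures on $\R^d\setminus0$.

By (A1) and compactness, $\iota_1^d$ does not vanish on $Z_1$ when $d$ is large. For such $d$ the closed sets
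\[
Z_j^d=(\iota_j^d)^{-1}\big(\iota_1^d(Z_1)\big)
\]
have finite $|\nu_j|$-measure by \eqref{finite}, and $\nu_1(Z_1^d)=\nu_2(Z_2^d)$. They decrease with $d$. By compactness of $Z_1$, a point belongs to all of them exactly when its whole sequence of coordinates equals that of a point of $Z_1$. By the choice of the $h_i$ and (A1), the intersection is therefore $Z_j$. Letting $d\to\infty$ gives $\nu_1(Z_1)=\nu_2(Z_2)$.

If $A_2=0$, it follows that $\hat A_1=0$ on $\dot E_1^*$, which is the last assertion.
\end{proof}

\section{Nonuniqueness for polynomial nonlinearities}\label{sec_poly}

The example uses a complex change of variables, a device familiar from complex scaling and perfectly matched layers \cite{CW94}.

\begin{proof}[Proof of Theorem \ref{thm_poly}]
Let $P_1=\Delta-1$, and take a coordinate ball $U$ disjoint from $W\cup W'$. Choose $X\in C_c^\infty(U,\R^n)$ with $DX(x_0)=\operatorname{diag}(1,0,\dots,0)$ at some point $x_0$. For small $\eps>0$ put
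\[
\Psi(x)=x+i\eps X(x),\qquad Z_j=\sum_k\big((D\Psi)^{-1}\big)_{kj}\,\partial_k,\qquad P_2=\sum_jZ_j^2-1.
\]
Then $P_2=P_1$ outside $\supp X$, and both operators are admissible by Proposition \ref{prop_generic}. For holomorphic $u$ one has $Z_j(u\circ\Psi)=(\partial_ju)\circ\Psi$.

By interior analytic estimates \cite{Mor58}, all solutions of $P_1u+a(u)=0$ in $U$ with $|u|\leq1$ extend holomorphically, with a uniform bound, to one complex neighbourhood of $\supp X$. By normal families, the extensions tend to zero on a smaller neighbourhood as $\|u\|_{L^\infty}\to0$. Fix $\eps$ so that this smaller neighbourhood contains $\Psi(\supp X)$. Since $a$ is holomorphic, $u_f\circ\Psi$ is then the small solution for $P_2$ with source $f$, when $f$ is small. It equals $u_f$ on $W'$, so $S_1=S_2$.

Regarded as a real system, $P_j$ has a principal symbol with determinant $|p_j|^2$, where $p_j$ is its complex symbol. If \eqref{gauge} held, $|p_2(x_0,\xi)|^2$ would be the square of a real quadratic form. On the $(\xi_1,\xi_2)$-plane it equals
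\[
\big((1+i\eps)^{-2}\xi_1^2+\xi_2^2\big)\big((1-i\eps)^{-2}\xi_1^2+\xi_2^2\big).
\]
This polynomial has four distinct linear factors, so it is not a square.
\end{proof}

\section{Global uniqueness in scattering at a fixed energy}\label{sec_scat}

Write $P=\Delta_g+k^2-V$. Let $\chi$ be a cutoff supported in the Euclidean end and equal to one near infinity. We use two standard results.
\begin{itemize}
\item The limiting absorption principle \cite{Mel94}: $P$ has an outgoing inverse $R:\br{x}^{-s}L^2\to\br{x}^sH^2$ for $s>1/2$. By a local parametrix, $R$ also acts on compactly supported distributions.
\item Unique continuation at infinity \cite[Theorem 17.2.8]{Hor}: a solution of $Pw=0$ near infinity which is rapidly decreasing, together with its derivatives, vanishes near infinity.
\end{itemize}

Let $|\phi|\leq\br{x}^{-\tau}$ with $\tau>n$. By elliptic estimates, the $W^{2,p}$ norms of $R\phi$ on unit balls grow at most polynomially, for every finite $p$. Thus the Euclidean source $\tilde\phi=(\Delta+k^2)(\chi R\phi)$ has $L^p$ norms $O(\br{x}^{-\tau})$ on unit balls. The function $\chi R\phi$ is the convolution of $\tilde\phi$ with the free outgoing fundamental solution, and therefore
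\begin{equation}\label{Rbound}
|R\phi|\leq C\br{x}^{-\frac{n-1}2},\qquad R\phi=\frac{e^{ik|x|}}{|x|^{(n-1)/2}}\big((R\phi)_\infty(x/|x|)+o(1)\big).
\end{equation}
The distorted plane waves $e_\omega=\chi e^{ik\omega\cdot x}-RP(\chi e^{ik\omega\cdot x})$ solve $Pe_\omega=0$, and
\begin{equation}\label{plane}
e_\omega(x)=e^{ik\omega\cdot x}+o(1)\quad\text{as }|x|\to\infty,\text{ uniformly in }\omega.
\end{equation}
With a constant $c_0\neq0$ depending only on $n$ and $k$, one has
\begin{equation}\label{farfield}
(R\phi)_\infty(-\omega)=c_0\int_{\R^n}e^{ik\omega\cdot x}\tilde\phi\,dx=c_0\int_Me_\omega\phi\,dV_g.
\end{equation}
The second equality is Green's formula, since the boundary pairing of two outgoing waves tends to zero on large spheres. Formula \eqref{farfield} also holds for compactly supported distributions $\phi$.

Put $v_h=\int e_\omega h(\omega)\,d\omega$. By stationary phase and \eqref{Rbound}, $|v_h|\leq C\|h\|_{C^{2n}}\br{x}^{-(n-1)/2}$. By \eqref{decay}, \eqref{lip} and \eqref{Rbound}, the equation
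\[
u=v_h-R(q|u|^{r-1}u)
\]
is solved by contraction in a small ball of $\br{x}^{-(n-1)/2}L^\infty$ when $\|h\|_{C^{2n}}$ is small. This is the solution of \eqref{helm} used in \eqref{asymp}. Arguing as in Proposition \ref{prop_wp} and using \eqref{farfield}, we obtain, with $\mathcal A^0$ linear,
\begin{equation}\label{scatexp}
\mathcal A(\eps h)(-\omega)=\eps(\mathcal A^0h)(-\omega)-c_0\eps^r\int_Mq|v_h|^{r-1}v_h\,e_\omega\,dV_g+O(\eps^{2r-1}).
\end{equation}

\begin{lem}\label{lem_herglotz}
The space $\{v_h:h\in C^\infty(S^{n-1},\C)\}$ is ample for $P$.
\end{lem}

\begin{proof}
The space is complex linear. So a real functional that annihilates it and is supported in a finite set $Y$ has the form $\re\br{\psi,\cdot}$, where $\br{\psi,e_\omega}=0$ for all $\omega$. Let $w=R\psi$, and take $\chi$ to vanish near $Y$. Then $(\Delta+k^2)(\chi w)$ is a Schwartz function. By \eqref{farfield} its Fourier transform vanishes on $|\xi|=k$, so $\chi w$ is a Schwartz function as well. Hence $w$ vanishes near infinity, and by unique continuation it is supported in $Y$. Since $\psi=Pw$, both (A1) and (A2) follow as in Step 1 of the proof of Proposition \ref{prop_generic}.
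\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_scat}]
We apply Proposition \ref{prop_main} with $\cX=C^\infty(S^{n-1},\C)$, $E_j=M_j\times\C$ and $\mu_j=dV_{g_j}$.

\medskip\noindent{\it Step 1. Recovering the manifold.}
By \eqref{scatexp}, for each $\omega$ the functions
\[
A_j(x,u)=\re\big(q_j(x)e_\omega^j(x)|u|^{r-1}u\big)
\]
form a balanced pair. The required integrability follows from \eqref{decay}. If $q_j(x)e_\omega^j(x)\neq0$, the restriction of $A_j(x,\cdot)$ to a suitable real line is a nonzero multiple of $|t|^{r-1}t$, which is not a polynomial. By Lemma \ref{lem_herglotz}, at each point some $e_\omega^j$ is nonzero. Thus (i) holds.

Points over $x\in M_1$ and $y\in M_2$ can be matched only if there is $\beta\in\C$ with
\[
e_\omega^1(x)=\beta e_\omega^2(y)\quad\text{for all }\omega.
\]
Suppose this holds for a sequence $(x_i,y_i,\beta_i)$ with $x_i\to x$ and $|y_i|\to\infty$. By \eqref{plane} the $\beta_i$ are bounded. By the Riemann--Lebesgue lemma on the sphere, the right sides tend weakly to zero in $L^2(S^{n-1})$. But the left sides converge uniformly to a nonzero function. This contradiction, and the symmetric one, prove (ii).

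Proposition \ref{prop_main} gives $F$ and $C$. Since $h\mapsto v_h^j$ is complex linear, $C$ is multiplication by a smooth nonvanishing complex function $c$. Therefore
\begin{equation}\label{planesmatch}
e_\omega^1=c\,e_\omega^2\circ F\quad\text{for all }\omega.
\end{equation}

\medskip\noindent{\it Step 2. Behaviour at infinity.}
The diffeomorphism $F$ is proper. By \eqref{plane} and \eqref{planesmatch},
\[
e^{ik\omega\cdot(x-F(x))}-c(x)\to0\quad\text{as }|x|\to\infty,
\]
uniformly in $\omega$. Taking $\omega\perp x-F(x)$ gives $c\to1$. As $\omega$ varies, $\omega\cdot(x-F(x))$ takes all values between $0$ and $|x-F(x)|$. Hence $F(x)-x\to0$.

\medskip\noindent{\it Step 3. Recovering the metric and the potential.}
For each $x$, the complex distribution $u\mapsto P_1(c\,u\circ F)(x)$ has order two and annihilates all $e_\omega^2$. By the proof of Lemma \ref{lem_herglotz} and by Lemma \ref{lem_symbol}, it is a multiple of $u\mapsto(P_2u)(F(x))$. Comparing principal symbols, we find $F^*g_2=\sigma g_1$ with $\sigma>0$ smooth, and
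\begin{equation}\label{conj}
P_1(c\,u\circ F)=c\,\sigma\,(P_2u)\circ F.
\end{equation}
Now $\sigma\Delta_{\sigma g_1}=\Delta_{g_1}+\frac{n-2}2\br{d\log\sigma,d\,\cdot}_{g_1}$. So the first order terms in \eqref{conj} show that $c\,\sigma^{-(n-2)/4}$ is constant.

If $n=2$, this constant is $1$ by Step 2. If $n\geq3$, Step 2 shows that $\sigma$ has a positive limit at infinity. Since $F(x)-x\to0$ and $F^{-1}(y)-y\to0$, the images of distant unit balls have volumes tending to that of the unit ball. The limit of $\sigma$ is therefore $1$. In both cases $c=\sigma^{(n-2)/4}$. Taking $u=1$ in \eqref{conj} gives the relation between the potentials in \eqref{scatgauge}.

\medskip\noindent{\it Step 4. Recovering the nonlinearity.}
We change variables by $F$ in the integral in \eqref{scatexp} for $j=2$. Using \eqref{planesmatch} and $F^*dV_{g_2}=\sigma c^2\,dV_{g_1}$, we get
\[
\int_{M_1}\big(q_1-\sigma c^{1-r}q_2\circ F\big)|v_h^1|^{r-1}v_h^1\,e_\omega^1\,dV_{g_1}=0
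\]
for all $h$ and $\omega$, with absolute convergence. By the last assertion of Lemma \ref{lem_fourier} and the argument of Step 1, $q_1=\sigma c^{1-r}q_2\circ F$. This proves \eqref{scatgauge}.

\medskip\noindent{\it Step 5. The two special cases.}
In case (1), $F$ is a conformal diffeomorphism of $\R^n$, hence a similarity. By Step 2 it is the identity. Thus $\sigma=c=1$, and \eqref{scatgauge} gives the claim.

In case (2) with $n=2$, \eqref{scatgauge} gives $k^2=\sigma k^2$. For $n\geq3$ it gives
\[
\Delta_{g_1}c=k^2\big(c^{\frac{n+2}{n-2}}-c\big).
\]
The positive function $c$ can then have neither a maximum greater than $1$ nor a minimum less than $1$. Since $c\to1$ at infinity, $c=1$. So $\sigma=1$ in all dimensions, and the proof is complete.
\end{proof}

\end{document}
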